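\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coeff}{\mathop{\mathrm{coeff}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
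\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Alt}{Alt}

\title[Hodge polynomials of moduli spaces of triples]{Hodge polynomials of the moduli spaces of triples of any rank, for every value of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20. Secondary: 14H60, 14F45.}
\keywords{Moduli space, holomorphic triple, Hodge polynomial, Hall algebra.}

\begin{document}

\begin{abstract}
Fix a smooth complex projective curve $X$ of genus $g\geq 2$. We give a closed formula for the Hodge polynomials of the moduli spaces of $\s$-stable and of $\s$-polystable holomorphic triples on $X$. It holds for all ranks, all degrees and all values of $\s$, including the critical values and the range $\s<2g-2$, where the usual wall-crossing breaks down. In particular, these polynomials depend on $X$ only through $g$. We also disprove two natural strengthenings. The cohomology of the moduli spaces need not be pure, even when all semistable triples are stable, and for chains of four bundles the Hodge polynomial can depend on the curve.
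\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a smooth projective curve of genus $g\geq2$, defined over $\CC$ unless we say otherwise. A holomorphic triple $T=(E_1,E_2,\phi)$ is a morphism $\phi\colon E_2\to E_1$ of vector bundles on $X$. Its type is $\alpha=(n_1,n_2,d_1,d_2)$, where $n_i=\rk E_i$ and $d_i=\deg E_i$. Each real number $\s\geq0$ defines a slope
$$
\mu_\s(\alpha)=\frac{d_1+d_2+\s n_2}{n_1+n_2},
$$
and with it a projective moduli space $\cN_\s(\alpha)$ of $\s$-polystable triples, in which the $\s$-stable ones form an open set $\cN^s_\s(\alpha)$ \cite{BGP,BGPG,Sch}. We want to find the Hodge polynomials $e(\cN_\s)$ and $e(\cN_\s^s)$, in the sense of mixed Hodge theory.

Rank $(2,1)$ was treated in \cite{Th,MOV1}. Mu\~noz \cite{Mu} solved rank $(3,1)$ for non-critical $\s$, and proposed the case of pairs, that is, of rank $(n,1)$. This was settled by Mozgovoy and Reineke \cite{MR2}, who found the motive of the moduli space for generic $\s$, and of the stack for all $\s$. For arbitrary ranks and $\s\geq2g-2$, Garc\'{\i}a-Prada, Heinloth and Schmitt \cite{GHS,GH} obtained a recursion for the motive of the stack. Mozgovoy and Schiffmann \cite{MS} counted quiver bundles of type $A$ under the analogous bound. These works rest on the vanishing of $\Ext^2$ between the factors of a destabilizing filtration, which can fail when $n_1,n_2\geq2$ and $\s<2g-2$. Already in rank $(2,2)$, the formulas of \cite{MOV2} assume $d_1-d_2>4g-4$, and the authors note that their techniques cannot do without it. To our knowledge no general formula was known in the remaining range, nor was it known whether the answer depends on the curve.

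We remove all the restrictions. Put $q=uv$ and
\begin{equation}\label{eqn:zeta}
\begin{gathered}
P(s)=(1+us)^g(1+vs)^g,\qquad Z(s)=\frac{P(s)}{(1-s)(1-qs)},\\
J=\frac{P(1)}{q-1},\qquad \rho(s)=q^{1-g}\frac{Z(s)}{Z(s/q)}=q^{1-g}\frac{P(s)(1-s/q)}{P(s/q)(1-qs)} .
\end{gathered}
\end{equation}

Fix a type $\alpha$ and let $n=n_1+n_2$. A \emph{diagram} $D$ consists of an integer $0\leq r\leq\min(n_1,n_2)$, for which we set $k=n_2-r$ and $c=n_1-r$, and a partition of $\{1-k,\dots,n+c\}$ into pairs, called \emph{arcs}, each having at least one end in $[1,n]$. Exactly $r$ arcs have both ends in $[1,n]$. We call these \emph{inner} and the others \emph{external}. We write $a\succ b$, and say that the arcs are \emph{nested}, if both ends of $b$ lie between the ends of $a$.

The \emph{word} $w=w_1\cdots w_n$ of $D$ has $w_i=1$ if $i$ is a left end, and $w_i=2$ if it is a right end. It has $n_1$ ones and $n_2$ twos. Give each arc $a$ a variable $z_a$. If $i\in[1,n]$ is an end of $a$, and $w_i$ is the $j$-th occurrence of its letter, put
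\begin{equation}\label{eqn:x}
x_i=q^{j-1-c}z_a\quad\text{if } w_i=1,\qquad x_i=t\,q^{j-r}z_a^{-1}\quad\text{if } w_i=2 .
\end{equation}
The weight of $D$ is
$$
K_D=J^{n-r}\,q^{(g-1)\left(\binom{n_1}2+\binom{n_2}2-\binom r2\right)}\prod_{a\text{ inner}}Z(1/z_a)\prod_{a\succ b}\rho(z_a/z_b).
$$
The parameter enters through $\tau_1=\mu_\s(\alpha)$, $\tau_2=\tau_1-\s$ and the integers
$$
\nu_0=0,\qquad \nu_i=\lceil\tau_{w_1}+\dots+\tau_{w_i}\rceil-1\quad(0<i<n),\qquad \nu_n=d_1+d_2 .
$$
Summing over the finitely many diagrams, we define
\begin{equation}\label{eqn:W}
W_\s(\alpha)=\sum_D\ \coeff_{z^0}\ \coeff_{t^{d_2}}\ K_D\,\frac{\prod_{i=1}^n x_i^{\nu_i-\nu_{i-1}}}{\prod_{i=1}^{n-1}(1-x_{i+1}/x_i)}\,.
\end{equation}
This is read as follows. First expand at $t=0$. Next, after cancelling common factors, put $z_a=q^j$ for an external arc with an end at $1-j$ or at $n+j$. Finally, take the constant term of the Laurent expansion on the torus
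\begin{equation}\label{eqn:torus}
|z_{a_j}|=R\lambda^j\quad(1\leq j\leq r),\qquad |uv|<\lambda<\min(|u|,|v|),\quad R\gg0,
\end{equation}
where $a_1,\dots,a_r$ are the inner arcs in the order of their right ends. Here $u,v$ are generic points of the unit disc. We shall see that the result is a rational function of $u$ and $v$. In the next statement $\Exp$ and $\Log$ are the plethystic operations recalled in Section \ref{sec:hodge}.

\begin{theorem}\label{thm:main}
Let $\s\geq0$ and $\tau\in\RR$, and let $\Gamma$ be the set of non-zero types $\alpha$ with $\mu_\s(\alpha)=\tau$ and $d_1\leq\tau n_1$. Then
\begin{align*}
\sum_{\alpha\in\Gamma}e(\cN^s_\s(\alpha))\,y^\alpha&=(1-uv)\Log\Big(1-\sum_{\alpha\in\Gamma}W_\s(\alpha)\,y^\alpha\Big),\\
1+\sum_{\alpha\in\Gamma}e(\cN_\s(\alpha))\,y^\alpha&=\Exp\Big(\sum_{\alpha\in\Gamma}e(\cN^s_\s(\alpha))\,y^\alpha\Big).
\end{align*}
In particular, if all $\s$-semistable triples of type $\alpha\in\Gamma$ are $\s$-stable, as happens when $\s$ is non-critical and $\gcd(n_1,n_2,d_1+d_2)=1$, then
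$$
e(\cN_\s(\alpha))=(uv-1)\,W_\s(\alpha).
$$
\end{theorem}

The inequality $d_1\leq\tau n_1$ holds for every semistable triple of slope $\tau$, so every non-empty moduli space is covered. It also ensures that each coefficient above is a finite sum. When $\cN_\s$ is smooth, putting $u=v$ gives the Poincar\'e polynomial. This applies, for example, when $\cN_\s=\cN_\s^s$ and either $n_2=1$ or $\s\geq2g-2$ \cite[Theorem 3.8]{BGPG}. The formula itself shows that this conclusion does not extend to the whole range.

\begin{theorem}\label{thm:impure}
Let $g\geq6$ and $\s=\frac52+\epsilon$, with $\epsilon>0$ small. The projective variety $\cN_\s(2,2,5,0)$ consists of stable triples, and the coefficient of $u^{3g+1}v^0$ in its Hodge polynomial is $-g$. Hence its cohomology is not pure, and $e(\cN_\s)(t,t)$ is not its Poincar\'e polynomial.
\end{theorem}

The recursion of \cite{GH} applies to chains of bundles of any length, provided that consecutive parameters differ by at least $2g-2$. For chains this restriction cannot be removed in general.

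\begin{theorem}\label{thm:chains}
Let $g\geq3$. There are degrees and stability parameters for which the moduli space of stable chains of rank $(1,2,2,1)$ is projective, and has different Hodge polynomials for hyperelliptic and for non-hyperelliptic curves.
\end{theorem}

We prove Theorem \ref{thm:main} by counting points over finite fields, so, unlike \cite{MR2,GH}, we do not obtain identities of motives. The main point is to count filtered triples exactly, $\Ext^2$ included, when all the factors are line bundles (Section \ref{sec:flags}). The stability condition is then rewritten in terms of finitely many such filtrations (Sections \ref{sec:trunc} and \ref{sec:proof}).

Several tools are borrowed. The alternating sum over flags and the passage to stable objects come from the work of Reineke and Mozgovoy on quivers \cite{Re1,Re2,MR1}. The commutation rules of Section \ref{sec:flags} are modelled on Kapranov's Heisenberg double \cite{Ka}. Section \ref{sec:trunc} gives a version, uniform in the curve, of Schiffmann's theorem that the characteristic function of semistable bundles is spherical \cite[Theorem 3.1]{S1}. It uses the shuffle description of \cite{SV}, and rational functions of the kind found in \cite{Ne,S2}.

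\section{Hodge polynomials}\label{sec:hodge}

We use the sign convention of \cite{Mu}. For a complex variety $Y$,
$$
e(Y)=\sum_{i,j,l}(-1)^{i+j+l}\,h^{i,j}(H^l_c(Y))\,u^iv^j .
$$
This extends to a ring homomorphism on the Grothendieck ring of varieties. For $m\geq1$ let $\psi_m$ be the substitution $u\mapsto-(-u)^m$, $v\mapsto-(-v)^m$, $y^\alpha\mapsto y^{m\alpha}$. With $\mu$ the M\"obius function, the operations
$$
\Exp f=\exp\sum_{m\geq1}\frac{\psi_m f}m,\qquad \Log f=\sum_{m\geq1}\frac{\mu(m)}m\,\psi_m\log f
$$
are inverse to each other. For $Y$ quasi-projective we have \cite{Ch}
\begin{equation}\label{eqn:sym}
\sum_{m\geq0}e(\Sym^mY)\,y^m=\Exp(e(Y)y).
\end{equation}
In particular $Z(s)=\sum S_is^i$, where $S_i=e(\Sym^iX)$.

To compare with finite fields, let $q,p_1,\dots,p_g$ be indeterminates, and let $P(s)=\sum_{i=0}^{2g}p_is^i$ with $p_0=1$ and $p_{2g-i}=q^{g-i}p_i$. Define $\psi_m$ on $\QQ[q^{\pm1},p_1,\dots,p_g]$ by $\psi_mq=q^m$ and $(\psi_mP)(s^m)=\prod_{\zeta^m=1}P(\zeta s)$. Let $\Lambda$ be obtained from this ring by inverting all $1-q^m$ and all $\psi_m(P(q^j))$, for $m\geq1$ and $j\in\ZZ$. We define $Z$, $J$ and $\rho$ over $\Lambda$ as in \eqref{eqn:zeta}.

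The ring $\Lambda$ has a \emph{Hodge specialization} $\Lambda\to\QQ(u,v)$, given by \eqref{eqn:zeta}, which commutes with the $\psi_m$. Its elements can also be evaluated at any curve of genus $g$ over a finite field $\FF_q$, by taking $Z$ to be the zeta function. Then $\psi_m$ corresponds to extending scalars to $\FF_{q^m}$.

\begin{lemma}\label{lem:katz}
Let $\gamma$ be a class in the Grothendieck ring of complex varieties and let $\Phi\in\Lambda$. Suppose that $X$ and $\gamma$ have models over a finitely generated subring $A\subset\CC$ such that, for every homomorphism from $A$ to a finite field, the number of points of $\gamma$ is the value of $\Phi$ at the reduction of $X$. Then $e(\gamma)$ is the Hodge specialization of $\Phi$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_1/\Phi_2$ with $\Phi_i\in\ZZ[q,p_1,\dots,p_g]$ and $\Phi_2$ a unit of $\Lambda$. Replace $q$ by the class $\LL$ of the affine line, and $p_i$ by
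$$
[\Sym^iX]-(1+\LL)[\Sym^{i-1}X]+\LL[\Sym^{i-2}X].
$$
This is compatible with both kinds of specialization. The class $\Phi_2\gamma-\Phi_1$ then has point count zero over every finite field to which $A$ maps. By a theorem of Katz \cite{Kz}, such a class has Hodge polynomial zero.
\end{proof}

\section{Triples over a finite field}\label{sec:triples}

In Sections \ref{sec:triples}--\ref{sec:trunc} the curve $X$ is geometrically connected and defined over $\FF_q$. Triples consist of vector bundles and subtriples of subbundles, unless we speak of coherent ones. A \emph{flag} in $T$ is a strictly increasing chain, possibly empty, of subtriples other than $0$ and $T$.

For real functions on the isomorphism classes of triples of given types, the Hall product is $(f'*f'')(T)=\sum_{T'\subset T}f'(T')f''(T/T')$. For $f$ of finite support we put
$$
\int f=\sum_T\frac{f(T)}{|\Aut T|}\,\eta^{\rk\phi}\in\RR[\eta].
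$$

\subsection{Stable triples}
Fix $\s$, $\tau$ and $\Gamma$ as in Theorem \ref{thm:main}, and let $\tau_1=\tau$, $\tau_2=\tau-\s$. The function
$$
\theta(T)=\sum_{i=1,2}(\deg E_i-\tau_i\rk E_i)
$$
is additive on coherent triples. A triple of type $\alpha\in\Gamma$ has $\theta=0$, and it is semistable if and only if $\theta\leq0$ on all its subtriples. In that case the Harder--Narasimhan slopes of $E_1$ are at most $\tau_1$ and those of $E_2$ are at least $\tau_2$. So there are finitely many semistable triples of each type. For $T$ of type $\alpha$ define the finite sum
\begin{equation}\label{eqn:kappa}
\kappa_\alpha(T)=\sum_{\substack{T_1\subset\dots\subset T_p\text{ flag in }T\\ \theta(T_i)\geq0\text{ for all }i}}(-1)^p .
\end{equation}
Let $s_\alpha(m)$ be the number of isomorphism classes of geometrically stable triples of type $\alpha$ over $\FF_{q^m}$.

\begin{lemma}\label{lem:kappa}
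The function $\kappa_\alpha$ vanishes on unstable triples, and for $\eta=1$,
$$
1-\sum_{\alpha\in\Gamma}\Big(\int\kappa_\alpha\Big)y^\alpha=\exp\sum_{m\geq1}\sum_{\alpha\in\Gamma}\frac{s_\alpha(m)\,y^{m\alpha}}{m(1-q^m)}\,.
$$
\end{lemma}

\begin{proof}
Let $T$ be unstable, and let $\Pi$ be the poset of its subtriples $T'\neq0,T$ with $\theta(T')\geq0$. Among the coherent subtriples maximizing $\theta$, take one, $T_0$, which is maximal for inclusion. It lies in $\Pi$. If $T'\in\Pi$ is not contained in $T_0$, then
$$
\theta(T'\cap T_0)=\theta(T')+\theta(T_0)-\theta(T'+T_0)>0 .
$$
So $T'\mapsto T'\cap T_0$ maps $\Pi$ to itself, and the inclusions $T'\supset T'\cap T_0\subset T_0$ show that $\Pi$ is contractible. Hence $\kappa_\alpha(T)=1-\chi(\Pi)=0$.

For the rest we follow \cite{Re2,MR1}. The semistable triples with $\theta=0$ form an abelian category of finite length, and $-\kappa_\alpha(T)$ is the M\"obius number of the lattice of subobjects of $T$. This number vanishes unless $T=\bigoplus S^{m_S}$ with the $S$ stable. In that case the lattice is a product of subspace lattices, and the number is $\prod(-1)^{m_S}q_S^{\binom{m_S}2}$, where $q_S=|\End S|$. Writing $\alpha_S$ for the type of $S$, the left hand side is therefore
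$$
\prod_S\sum_{m\geq0}\frac{y^{m\alpha_S}}{(1-q_S)\cdots(1-q_S^m)}=\exp\sum_S\sum_{m\geq1}\frac{y^{m\alpha_S}}{m(1-q_S^m)}\,.
$$
By Galois descent, the stable triples of type $j\alpha$ with $q_S=q^j$ correspond to the Frobenius orbits of length $j$ of stable triples of type $\alpha$ over $\overline{\FF}_q$. This gives the formula.
\end{proof}

\subsection{Extensions of triples}
For coherent triples $T',T''$ there is an exact sequence \cite[Theorem 4.1]{GK}
\begin{align*}
0&\to\Hom(T'',T')\to\textstyle\bigoplus_i\Hom(E_i'',E_i')\to\Hom(E_2'',E_1')\to\Ext^1(T'',T')\\
&\to\textstyle\bigoplus_i\Ext^1(E_i'',E_i')\to\Ext^1(E_2'',E_1')\to\Ext^2(T'',T')\to0,
\end{align*}
and the higher groups vanish. Thus
$$
\chi(T'',T')=\chi(E_1'',E_1')+\chi(E_2'',E_2')-\chi(E_2'',E_1'),
$$
and $\Ext^2(T'',T')=0$ if $\phi''$ is injective or $\phi'$ is surjective. For functions $f',f''$ supported on types $\alpha',\alpha''$, we use the twisted product $f'\circ f''=q^{\chi(\alpha'',\alpha')}f'*f''$, which is again associative.

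\begin{lemma}\label{lem:ext}
Let $f',f''$ have finite support, and write $Q'=\coker\phi'$, $Q''=\coker\phi''$, $K''=\ker\phi''$.
\begin{enumerate}
\item We have
$$
\int f'\circ f''=\sum_{T',T''}\frac{f'(T')f''(T'')\,\eta^{\rk\phi'+\rk\phi''}}{|\Aut T'|\,|\Aut T''|}\;q^{-\chi(K'',Q')}\!\!\sum_{\delta\in\Hom(K'',Q')}\!\!\eta^{\rk\delta}.
$$
\item If $\phi''$ is injective, then taking cokernels defines a linear surjection $\Ext^1(T'',T')\to\Ext^1(Q'',Q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient of $T''$ by $(0,K'',0)$ has injective map, and the kernel of $T'\to(Q',0,0)$ has surjective map. By the vanishing above, pull-back and push-out give a surjection $\Ext^1(T'',T')\to\Hom(K'',Q')$ and an isomorphism $\Ext^2(T'',T')\cong\Ext^1(K'',Q')$. The first sends an extension $T$ to the connecting map $\delta$ of the snake lemma, so $\rk\phi=\rk\phi'+\rk\phi''+\rk\delta$. In the integral, each extension class has mass
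$$
\frac{q^{\chi(T'',T')}}{|\Hom(T'',T')|}=\frac{|\Ext^2(T'',T')|}{|\Ext^1(T'',T')|},
$$
divided by $|\Aut T'|\,|\Aut T''|$. This proves (1).

For (2), the push-out to $\Ext^1(T'',(Q',0,0))$ is onto. This group is $\Ext^1(Q'',Q')$, because all the groups $\Ext^i((E_2'',E_2'',\mathrm{id}),(Q',0,0))$ vanish.
\end{proof}

\section{Counting complete flags of triples}\label{sec:flags}

Let $L^1_m$ and $L^2_m$ be the characteristic functions of the triples $(L,0,0)$ and $(0,L,0)$ respectively, where $L$ runs over the line bundles of degree $m$. Both have integral $J$.

\begin{proposition}\label{prop:flags}
For any word $w$ and any $m\in\ZZ^n$,
$$
\int L^{w_1}_{m_1}*\dots*L^{w_n}_{m_n}=\sum_{D\text{ with word }w}\eta^r\coeff_{z^0}\ K_D\,x_1^{m_1}\cdots x_n^{m_n}.
$$
Here $t=1$, the external variables are specialized as in \eqref{eqn:W}, and the non-constant factors $Z(\cdot)$ and $\rho(\cdot)$ are expanded as power series in their arguments.
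\end{proposition}

Each constant term is a finite sum, and so defines an element of $\Lambda$. Indeed, for $b$ inner give $1/z_b$ the weight $M-\mathrm{length}(b)$, with $M$ large. Then all the arguments have positive weight.

\begin{proof}
\emph{Step 1: commutation rules.} Let $H_{m,m'}$ be $q^{m'-m+g-1}$ times the characteristic function of the triples of type $(1,1,m,m')$ with $\phi\neq0$. Directly from the definitions,
\begin{equation}\label{eqn:rule1}
L^1_m\circ L^2_{m'}=q^{m'-m+g-1}L^2_{m'}\circ L^1_m+H_{m,m'}.
\end{equation}
If $Q'$ is a torsion sheaf then $|\Hom(K'',Q')|=q^{\chi(K'',Q')}$. So Lemma \ref{lem:ext}(1) gives, for every $f$,
\begin{equation}\label{eqn:rule2}
\int L^2_{m'}\circ f=J\int f,\qquad \int H_{m,m'}\circ f=\eta Jq^{g-1}\Big(\coeff_{s^{m-m'}}Z(s/q)\Big)\int f .
\end{equation}

To a function $f$ supported on injective triples of one type, attach the push-forward of the measure $f(T)/|\Aut T|$ under $T\mapsto\coker\phi$. Write $f\equiv\tilde f$ if the types and the measures agree. By Lemma \ref{lem:ext}(2) and the vanishing of $\Ext^2$, the measure of $f'\circ f''$ is obtained from those of $f'$ and $f''$ by taking a uniformly random extension. So $\equiv$ is compatible with products. By Lemma \ref{lem:ext}(1), $f\equiv\tilde f$ implies $\int f\circ f''=\int\tilde f\circ f''$ for arbitrary $f''$.

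Let $M$ be a line bundle and $\Delta$ an effective divisor. The sheaf defined by a class in $\Ext^1(\cO_\Delta,M)\cong H^0(\cO_\Delta)$ is determined by the orders of vanishing of the class. It is $\cO_{\Delta-\Delta'}\oplus M(\Delta')$, where $0\leq\Delta'\leq\Delta$, with probability
$$
q^{-\deg(\Delta-\Delta')}\prod_{x\in\mathrm{supp}\,\Delta'}(1-q^{-\deg x}).
$$
Let $c_i$ be the sum of the last product over all effective $\Delta'$ of degree $i$. By the Euler product, $\sum c_is^i=Z(s)/Z(s/q)$, which we denote by $\rho_0(s)$. Since extensions of a line bundle by a torsion sheaf split, we get
\begin{equation}\label{eqn:rule3}
L^1_j\circ H_{m,m'}\equiv q^{m'-m}\sum_{i\geq0}c_i\,H_{m-i,m'}\circ L^1_{j+i}.
\end{equation}

\emph{Step 2: the twisted product.} Call a diagram \emph{standard} if no two external arcs are nested. In any other diagram there are two nested external arcs whose ends outside $[1,n]$ are neighbours. Then $K_D$ has the factor $\rho(q)=0$, while all $\rho(q^j)$ with $j\geq1$ are finite. So only standard diagrams contribute to the proposition.

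Let $h_i$ be the number of arcs passing strictly over $i$. If $i$ is an end of $a$, put $\xi_i=q^{-h_i-1}z_a$ when $w_i=1$, and $\xi_i=q^{h_i+1}/z_a$ when $w_i=2$. Let $\mathrm{cr}(D)$ be the number of crossing pairs of arcs, not counting pairs of external arcs on the same side. We claim that
\begin{multline}\label{eqn:twisted}
\int L^{w_1}_{m_1}\circ\dots\circ L^{w_n}_{m_n}=\\
\sum_{D\text{ standard}}\eta^rJ^{n-r}q^{(g-1)(r+\mathrm{cr}(D))}\coeff_{z^0}\ \prod_i\xi_i^{m_i}\prod_{a\text{ inner}}Z(1/z_a)\prod_{a\succ b}\rho_0(z_a/z_b).
\end{multline}
We argue by induction on $n$. If $w=1\cdots1$, there is one standard diagram, all $\xi_i=1$, and both sides are $J^n$. Otherwise let the first $2$ be in position $p+1$, and put $m'=m_{p+1}$. Move $L^2_{m'}$ to the far left using \eqref{eqn:rule1}. This produces $p+1$ terms.

In one term $L^2_{m'}$ survives. By \eqref{eqn:rule2} it contributes $J\prod_{j\leq p}q^{m'-m_j+g-1}$ times the integral for the word with position $p+1$ deleted. This matches the diagrams in which $p+1$ lies on an external arc. Indeed, that arc must be $\{1-k,p+1\}$, so $\xi_{p+1}=q^p$. It takes part in no nesting and accounts for $p$ of the counted crossings. Adding it divides $\xi_1,\dots,\xi_p$ by $q$ and leaves the other $\xi_j$ unchanged.

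In the remaining terms $H_{m_i,m'}$ stands in a position $i\leq p$. Move it to the far left by \eqref{eqn:rule3}. This raises each $m_j$, $j<i$, by some $e_j\geq0$ and lowers $m_i$ by $\sum e_j$, with coefficient $q^{(i-1)(m'-m_i)}\prod_{j<i}c_{e_j}q^{(j-1)e_j}$. Now apply \eqref{eqn:rule2}, and the induction hypothesis for the word with $i$ and $p+1$ deleted. The effect is to multiply each summand for that word, inside the constant term, by
\begin{equation}\label{eqn:factor}
\eta Jq^{g-1}q^{(i-1)(m'-m_i)}\prod_{i<j\leq p}q^{m'-m_j+g-1}\cdot\coeff_{s^{m_i-m'}}\ Z(s/q)\prod_{j<i}\rho_0(q^{j-1}\xi_js).
\end{equation}
Compare this with the effect of adding the arc $a=\{i,p+1\}$, and put $z_a=q^{k+1}/s$. Then $\xi_i=q^{1-i}/s$ and $\xi_{p+1}=q^{p-1}s$. The arc crosses the $p-i$ arcs starting at the points $i<j\leq p$, and divides these $\xi_j$ by $q$. It is nested in the arc starting at each $1\leq j<i$, which gives $\rho_0(q^{j-1}\xi_js)$. It is also nested in the $k$ external arcs on the left, and
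$$
Z(1/z_a)\prod_{j=1}^k\rho_0(q^j/z_a)=Z(q^k/z_a)=Z(s/q).
$$
Taking the constant term in $s$ gives \eqref{eqn:factor}, and \eqref{eqn:twisted} follows.

\emph{Step 3: untwisting.} To pass from $\circ$ to $*$, multiply by $q^{m_j-m_i+g-1}$ for each pair $i<j$ with $w_i=w_j$, and by $q^{m_i-m_j+1-g}$ for each pair $i<j$ with $(w_i,w_j)=(1,2)$. Let $I$ be the number of pairs of the second kind.

Suppose that position $i$ is preceded by $i_1$ ones and $i_2$ twos. If $w_i=1$, then $h_i=k+i_1-i_2$, and $\xi_i$ gets multiplied by $q^{2i_1-n_1+1+n_2-i_2}$. If $w_i=2$, then $h_i=k+i_1-i_2-1$, and $\xi_i$ gets multiplied by $q^{2i_2-n_2+1-i_1}$. In both cases the result is $x_i$.

Counting each crossing or nested pair at the earlier of its two right ends, we find
$$
r+\mathrm{cr}(D)+\#\{a\succ b\}=r+\sum_{w_i=2}h_i-\binom k2=I-\binom r2 .
$$
Since $\rho_0=q^{g-1}\rho$, and untwisting contributes the constant $q^{(g-1)(\binom{n_1}2+\binom{n_2}2-I)}$, we arrive at $K_D$.
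\end{proof}

\section{Truncation functions on vector bundles}\label{sec:trunc}

In this section we work with bundles, viewed as triples $(E,0,0)$. We write $L_m=L^1_{m_1}*\dots*L^1_{m_l}$ and $|m|=\sum m_i$ for $m\in\ZZ^l$. Let $\Eis$ be the linear map on Laurent polynomials in $x_1,\dots,x_l$ with $\Eis(x^m)=L_m$. The functions in its image are called \emph{spherical}. Let $\one_{l,d}$ be the constant function $1$ on bundles of rank $l$ and degree $d$.

For $m\in\ZZ^l$, say that a subbundle of rank $i$ is \emph{above} $m$ if its degree exceeds $m_1+\dots+m_i$. For $E$ of rank $l$ and degree $|m|$, put
$$
A_m(E)=\sum(-1)^p,
$$
summed over the flags $E_1\subset\dots\subset E_p$ in $E$ all of whose members are above $m$. We shall relate $A_m$ to the rational function
$$
F_m=\frac{x_1^{m_1}\cdots x_l^{m_l}}{(1-x_2/x_1)\cdots(1-x_l/x_{l-1})}\,.
$$

Put $x_j=q^{j-1}z_j$. Permutations act on the variables $z_j$, and $\Alt=\sum_{\pi\in\mathfrak S_l}\mathrm{sgn}(\pi)\,\pi$. Let $\hat P(s)=s^{-g}P(s)$, and define
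$$
N=\prod_{i<j}(z_i-qz_j)\hat P(z_i/z_j),\qquad \Sigma(F)=\Alt(NF).
$$
The symmetry of the $p_i$ gives $\rho(s)=\frac{(q-s)\hat P(s)}{(1-qs)\hat P(1/s)}$, and therefore
\begin{equation}\label{eqn:shuffle}
\frac{\Sigma(F)}N=\sum_{\pi\in\mathfrak S_l}F(z_{\pi(1)},qz_{\pi(2)},\dots,q^{l-1}z_{\pi(l)})\prod_{\substack{i<j\\ \pi(i)>\pi(j)}}\rho(z_{\pi(i)}/z_{\pi(j)}).
\end{equation}

\begin{lemma}\label{lem:G}
There is a Laurent polynomial $G_m\in\Lambda[x_1^{\pm1},\dots,x_l^{\pm1}]$, homogeneous of degree $|m|$, with $\Sigma(G_m)=\Sigma(F_m)$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,l-1\}$, let $M_I$ consist of the Laurent polynomials over $\Lambda$ divided by $\prod_{i\in I}(z_i-qz_{i+1})$. By induction on $|I|$, it is enough to show that $M_I\subset\ker\Sigma+\sum_{i\in I}M_{I-\{i\}}$ when $I\neq\emptyset$. We may then take a homogeneous component.

Join $i$ to $i+1$ for each $i\in I$. This divides $\{1,\dots,l\}$ into blocks. Let $\Alt_I$ be antisymmetrization over the group of permutations preserving each block. Let $V$, $N_0$ and $U$ be the products of $z_i-z_j$, of $z_i-qz_j$ and of $\hat P(z_j/z_i)$ respectively, over the pairs $i<j$ in a common block.

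For $f\in M_I$, the product $N_0f$ is a Laurent polynomial. So $\Alt_I(N_0f)=V\bar f$, with $\bar f$ an invariant Laurent polynomial. Also $\Alt_I(N_0)=\gamma V$, where $\gamma$ is a product of factors $(1-q^j)/(1-q)$ \cite[III (1.4)]{Mac}. Hence $f_0=f-\bar f/\gamma$ satisfies $\Alt_I(N_0f_0)=0$. Since $UN/N_0$ is invariant, $\Sigma(Uf_0)=0$. Modulo the ideal $(z_i-qz_{i+1}:i\in I)$, the polynomial $U$ is congruent to $U_0=\prod\hat P(q^{i-j})$, a unit of $\Lambda$. Therefore
$$
f-Uf_0/U_0=(1-U/U_0)f+U\bar f/(\gamma U_0)\in\sum_{i\in I}M_{I-\{i\}}. \qedhere
$$
\end{proof}

Part (2) of the next lemma is an elementary form of the fact that constants are residues of Eisenstein series \cite{Ha}.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item $A_m$ has finite support.
\item On any finite set of bundles, $\one_{l,d}$ agrees with a spherical function. The same holds for $A_m$.
\end{enumerate}
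\end{lemma}

\begin{proof}
(1) Refine each flag by the Harder--Narasimhan filtrations of its quotients. Then $A_m(E)$ becomes a sum over flags $E_1\subset\dots\subset E_p$ with semistable quotients, of slopes $\mu_1,\dots,\mu_{p+1}$ say. Such a flag has coefficient
$$
\prod_{j=1}^p\big([\mu_j>\mu_{j+1}]-[E_j\text{ is above }m]\big),
$$
where a bracket is $1$ if its condition holds and $0$ otherwise. Suppose that the coefficient is not zero, and consider the numbers $\deg E_j-\mu(E)\rk E_j$. If their maximum is positive, then $\mu_j>\mu_{j+1}$ at the last $j$ attaining it, so this $E_j$ is not above $m$. If their minimum is negative, then $\mu_j\leq\mu_{j+1}$ where it is attained, so this $E_j$ is above $m$. Thus the numbers are bounded in terms of $m$, which leaves finitely many $E$.

(2) We use induction on $l$, the case $l=1$ being trivial. Let $l\geq2$, and let $f_j=L^1_{-j}*\one_{l-1,d+j}$, which counts line subbundles of degree $-j$. By induction, each $f_j$ agrees on the given set with a spherical function. Factoring a map $L\to E$ through the saturation of its image, we get
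$$
Z(s)\sum_jf_j(E)s^j=\sum_js^j\sum_{\deg L=-j}\frac{|\Hom(L,E)|-1}{q-1}.
$$
For large $j$ the coefficient on the right is $J(q^{d+lj+l(1-g)}-1)$. The zeros of $Z$ have modulus $q^{-1/2}$, so $q^{-lj}f_j(E)$ tends to $Jq^{d+l(1-g)}/Z(q^{-l})$, a non-zero constant independent of $E$. Subspaces of a finite-dimensional space are closed, which proves the claim for $\one_{l,d}$. On a finite set, $A_m$ is a finite signed sum of Hall products of constant functions, and involves only finitely many values of each factor.
\end{proof}

\begin{proposition}\label{prop:spherical}
For every curve of genus $g$ over a finite field, $A_m=\Eis(G_m)$.
\end{proposition}

\begin{proof}
Let $\langle f,f'\rangle=\sum_Ef(E)f'(E)/|\Aut E|$. For any function $f$ on bundles of rank $l$ and degree $d$, define the formal series
$$
\Psi(f)=J^{-l}q^{(1-g)\binom l2}\sum_{|m'|=d}\langle f,L_{m'}\rangle\prod_j(q^{l-j}z_j)^{m_j'}.
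$$
Each coefficient of $N\Psi(f)$ involves only finitely many values of $f$.

A triple of type $(l,l,d,d)$ with $\rk\phi=l$ is an isomorphism. So $\langle L_{m''},L_{m'}\rangle$ is the coefficient of $\eta^l$ in Proposition \ref{prop:flags}, for the word $1^l2^l$ and the degrees $(m'',m')$. The diagrams with $r=l$ correspond to permutations, and by homogeneity the factors $Z(1/z_a)$ can be replaced by $1$. Comparing with \eqref{eqn:shuffle}, we obtain
\begin{equation}\label{eqn:GK}
N\Psi(\Eis G)=\Sigma(G)
\end{equation}
for every homogeneous Laurent polynomial $G$.

It follows that, for spherical functions $f_1,\dots,f_p$ of fixed ranks and degrees,
$$
N\Psi(f_1*\dots*f_p)=C\Alt\Big(N'\cdot N\Psi(f_1)\otimes\dots\otimes N\Psi(f_p)\Big).
$$
Here $N'$ is the product of those factors of $N$ which join different groups of variables, and $C$ depends only on the ranks and degrees. Each coefficient of this identity involves finitely many values of the $f_i$. By Lemma \ref{lem:finite}(2), it remains true when the $f_i$ are constant functions.

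Proposition \ref{prop:flags} for the word $1^l$ gives $\Psi(\one_{l,d})=\sum_{|m'|=d}x^{m'}$. For $l\geq2$ this series is annihilated by $z_1-qz_2=x_1-x_2$, so $N\Psi(\one_{l,d})=0$. Consequently only complete flags contribute to $N\Psi(A_m)$, and
$$
N\Psi(A_m)=\Alt\Big(N\cdot(-1)^{l-1}\sum x^{m'}\Big),
$$
where the sum is over those $m'$ with $|m'|=|m|$ whose proper partial sums all exceed those of $m$. The series $(-1)^{l-1}\sum x^{m'}$ is the expansion of $F_m$ in powers of the $x_i/x_{i+1}$, and $N$ is divisible by the denominator of $F_m$. So $N\Psi(A_m)=\Sigma(F_m)$.

By \eqref{eqn:GK} and Lemma \ref{lem:G}, the function $f=A_m-\Eis(G_m)$ has $N\Psi(f)=0$. It has finite support, and on a finite set of bundles the degrees of subbundles are bounded above. So $\Psi(f)$ is a monomial times a power series in the $z_{j+1}/z_j$. Such series have no zero divisors, hence $\Psi(f)=0$. This means that $f$ is orthogonal to all spherical functions. But $f$ agrees with one of them on its own support, by Lemma \ref{lem:finite}(2). Thus $\langle f,f\rangle=0$, and $f=0$.
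\end{proof}

\section{Hodge polynomials of the moduli spaces of triples}\label{sec:proof}

A \emph{run} of a word $w$ is a maximal interval $B\subset[1,n]$ on which the letter is constant. For $m\in\ZZ^n$, let $m_B$ be its restriction to $B$. We regard $A_{m_B}$ as a function on triples $(E,0,0)$ or $(0,E,0)$, according to the letter of $B$, and $F_{m_B}$, $G_{m_B}$ as functions of the $x_i$ with $i\in B$.

Fix $\alpha\in\Gamma$. Let $\mathcal M(w)$ be the set of $m\in\ZZ^n$ with $|m|=d_1+d_2$ and $\sum_{w_i=2}m_i=d_2$, such that for $0<i<n$
$$
m_1+\dots+m_i\ \begin{cases}=\nu_i&\text{if }w_i=w_{i+1},\\ \leq\nu_i&\text{if }(w_i,w_{i+1})=(1,2),\\ >\nu_i&\text{if }(w_i,w_{i+1})=(2,1).\end{cases}
$$
Let $\varepsilon(w)=(-1)^j$, where $j$ is the number of indices of the third kind. Expanding the geometric series in $t$, we see that $\mathcal M(w)$ is finite and that
\begin{equation}\label{eqn:t}
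\coeff_{t^{d_2}}\frac{\prod_ix_i^{\nu_i-\nu_{i-1}}}{\prod_{i<n}(1-x_{i+1}/x_i)}=\varepsilon(w)\sum_{m\in\mathcal M(w)}\prod_BF_{m_B}\Big|_{t=1}.
\end{equation}

\begin{lemma}\label{lem:runs}
Over a finite field,
$$
\kappa_\alpha=\sum_w\varepsilon(w)\sum_{m\in\mathcal M(w)}A_{m_{B_1}}*\dots*A_{m_{B_p}},
$$
where $w$ ranges over the words with $n_1$ ones and $n_2$ twos, and $B_1,\dots,B_p$ are the runs of $w$ in order.
\end{lemma}

\begin{proof}
Refine each flag in \eqref{eqn:kappa} by inserting in each quotient $(E_1,E_2,\phi)$ the subtriple $(E_1,0,0)$. We obtain flags whose quotients have the form $(E,0,0)$ or $(0,E,0)$. Give such a quotient the letter $1$ or $2$, repeated $\rk E$ times. This defines a word $w$. A member of the flag of total rank $i$ has $\theta\geq0$ if and only if its total degree exceeds $\nu_i$.

A member with $(w_i,w_{i+1})=(1,2)$ may either belong to the original flag or have been inserted, and these choices are independent. So it carries the weight $1-[\theta\geq0]=[\theta<0]$. Every other member carries the weight $-[\theta\geq0]$. Now fix $w$ and the degrees of the members at which the letter changes. This amounts to choosing $m\in\mathcal M(w)$, and these members give the sign $\varepsilon(w)$. The sum over the members inside a run $B$ gives $A_{m_B}$.
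\end{proof}

From now on $t=\eta=1$. By Lemma \ref{lem:runs} and Propositions \ref{prop:flags} and \ref{prop:spherical}, for every curve of genus $g$ over a finite field, $\int\kappa_\alpha$ is the value of
\begin{equation}\label{eqn:Phi}
\Phi_\alpha=\sum_w\varepsilon(w)\sum_{m\in\mathcal M(w)}\ \sum_{D\text{ with word }w}\coeff_{z^0}\ K_D\prod_BG_{m_B}\ \in\Lambda .
\end{equation}
It remains to replace $G$ by $F$. Non-standard diagrams will then contribute, since zeros of $K_D$ may meet poles of $F$.

\begin{proposition}\label{prop:contour}
The expression \eqref{eqn:W} is well defined, and it equals the Hodge specialization of $\Phi_\alpha$.
\end{proposition}

\begin{proof}
Fix $w$, $m$ and $r$, and generic $u,v$ in the unit disc. Write $I_D(G,F)$ for the product of $K_D$, of the $G_{m_B}$ for the runs of ones, and of the $F_{m_B}$ for the runs of twos. Define $I_D(G,G)$ and $I_D(F,F)$ in the same way.

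We first locate the poles of the $F_{m_B}$. Let $i$ and $i+1$ lie in one run, on the arcs $a$ and $b$ respectively.
\begin{enumerate}
\item If they are left ends, the denominator is $1-qz_b/z_a$. Either $a\succ b$, and it cancels against the zero of $\rho(z_a/z_b)$, or the arcs cross and $a$ ends first.
\item If they are right ends, the denominator is $1-qz_a/z_b$. Either $b\succ a$, and it cancels against the zero of $\rho(z_b/z_a)$, or the arcs cross and $a$ starts first.
\end{enumerate}
The same zero can be claimed by both (1) and (2) only in $I_D(F,F)$, and only if both arcs are inner. In that case we use it for (1). For two external arcs, the denominators that remain specialize to numbers $1-q^{j+1}$ or $P(q^{j-1})$ with $j\geq1$. So the external variables can be specialized in each term separately.

Let $\TT^+$ be the torus \eqref{eqn:torus}. On it, two inner arcs $a,b$ such that $b$ ends first have $|z_a/z_b|\leq\lambda$, and the inner arcs in (2) have $|qz_a/z_b|=|q|/\lambda<1$. Since $\rho$ is holomorphic for $|s|<\min(|u|,|v|)$, all three functions are holomorphic near $\TT^+$ for large $R$. Moreover, the expansions used in \eqref{eqn:Phi} converge there. Writing $\oint$ for the mean value, by \eqref{eqn:t} we must prove
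\begin{equation}\label{eqn:goal}
\sum_D\oint_{\TT^+}I_D(G,G)=\sum_D\oint_{\TT^+}I_D(F,F).
\end{equation}

Let $\TT^-$ be the torus on which $|z_a|=R\lambda^{-j}$ when $a$ is the $j$-th inner arc in the order of \emph{left} ends. Choose $R_0$ so large that the $Z(1/z_a)$, and all factors involving one inner and one external arc, are regular when the inner variables have modulus greater than $R_0$. Consider the region where, in addition,
\begin{itemize}
\item $|z_a/z_b|<\min(|u|,|v|)$ for inner arcs $a\succ b$;
\item $|qz_a/z_b|<1$ for crossing inner arcs as in (2).
\end{itemize}
It is logarithmically convex, and for large $R$ it contains both tori. The functions $I_D(G,G)$ and $I_D(G,F)$ are holomorphic on it. So each of them has the same mean value on $\TT^+$ as on $\TT^-$.

Now label the arcs by their left ends. The permutations of the points of a run $B$ of twos act freely on diagrams. They preserve $\TT^-$, the values of the external variables, and the $x_i$ with $i\notin B$. They affect the nesting of two arcs only if both end in $B$. Apply \eqref{eqn:shuffle} to the inverses of the variables of the arcs ending in $B$, listed by left ends and scaled by a common power of $q$. It shows that the sum of the integrands over an orbit depends on the function attached to $B$ only through its image under $\Sigma$. By Lemma \ref{lem:G},
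$$
\sum_D\oint_{\TT^-}I_D(G,G)=\sum_D\oint_{\TT^-}I_D(G,F).
$$
Labelling the arcs by their right ends instead, the same argument for the runs of ones gives
$$
\sum_D\oint_{\TT^+}I_D(G,F)=\sum_D\oint_{\TT^+}I_D(F,F).
$$
Together with the change of torus, these prove \eqref{eqn:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:kappa} to a curve over $\FF_q$ and to its extensions of scalars. By M\"obius inversion, $s_\alpha(1)$ is the value at that curve of the coefficient of $y^\alpha$ in
$$
(1-q)\Log\Big(1-\sum_{\beta\in\Gamma}\Phi_\beta\,y^\beta\Big),
$$
which is an element of $\Lambda$. Over $\CC$, the stack of stable triples of type $\alpha$ is of finite type and is a $\mathbb G_m$-gerbe over $\cN_\s^s(\alpha)$. This spreads out, together with $X$, over a finitely generated subring of $\CC$. Such gerbes are trivial over a finite field, so each reduction of $\cN^s_\s(\alpha)$ has $s_\alpha(1)$ points. The first formula now follows from Lemma \ref{lem:katz} and Proposition \ref{prop:contour}.

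Direct sum gives a bijective morphism onto $\cN_\s(\alpha)$ from the disjoint union of the varieties $\prod_\beta\Sym^{m_\beta}\cN^s_\s(\beta)$ with $\sum m_\beta\beta=\alpha$. So the second formula follows from \eqref{eqn:sym}.

Finally, rewrite the first formula as
$$
1-\sum W_\s(\beta)y^\beta=\Exp\Big(\frac1{1-q}\sum e(\cN^s_\s(\beta))y^\beta\Big).
$$
If there are no properly semistable triples of type $\alpha$, then $\alpha$ is not a sum of two or more types in $\Gamma$ carrying stable triples. The coefficient of $y^\alpha$ on the right is then $e(\cN^s_\s(\alpha))/(1-q)$.
\end{proof}

\begin{remark}
Two known cases serve as checks. For $\alpha=(2,1,d,0)$ and non-critical $\s>d/2$, formula \eqref{eqn:W} gives
$$
e(\cN_\s)=P(1)^2\sum_{0\leq i<d-\tau_1}S_i\,\frac{q^{d+g-1-2i}-q^i}{q-1},
$$
as in \cite{Th,MOV1}. For $\alpha=(2,0,0,0)$ it gives
$$
W_\s(\alpha)=\frac{P(1)P(q)-q^{g+1}P(1)^2}{(q-1)^2(q^2-1)}.
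$$
Theorem \ref{thm:main} then yields $(q-1)\big(W_\s(\alpha)+\frac12J^2-\frac12\psi_2J\big)$ for stable bundles of rank $2$ and even degree, which is \cite[Theorem A]{MOV2}.
\end{remark}

\section{Triples of rank $(2,2)$ and small parameter}\label{sec:22}

We now evaluate the formula for the moduli spaces of \cite[Theorem B]{MOV2} with $d_1$ odd, without the hypothesis $d_1-d_2>4g-4$ made there. Put
$$
B(s)=\frac{Z(qs)}{Z(s)}=q^{g-1}\rho(qs),\qquad B_j(s)=\frac{q^{j}}{1-q^2s}-\frac{B(s)}{1-s}.
$$

\begin{proposition}\label{prop:22}
Let $d=2l+1>0$ and $\s=d/2+\epsilon$, with $\epsilon>0$ small. Then the Hodge polynomial of $\cN_\s=\cN_\s(2,2,d,0)$ is
\begin{multline*}
e(\cN_\s)=\frac{P(1)^3}{(1-q)^2}\coeff_{s^{l-1}}\ Z(s)B_g(s)B_{g+1}(s)\\
+\frac{P(1)^2}{q-1}\sum_{i=0}^dS_iS_{d-i}\left[\frac{q^{g+l+|i-l-1|}}{1-q^2}+q^{d-i}\left(\frac{P(q)}{P(1)(q^2-1)}+\coeff_{s^{i-l-2}}\frac{B(s)}{(1-s)^2}\right)\right].
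\end{multline*}
\end{proposition}

\begin{proof}
The value $\s$ is non-critical and $d$ is odd, so $e(\cN_\s)=(q-1)W_\s$. We have $\tau_1=l+\frac12+\frac\epsilon2$ and $\tau_2=-\frac\epsilon2$. Let $x,x'$ be the variables \eqref{eqn:x} of the two ones, and let $\zeta$ be the variable of the second two divided by that of the first. The left side of \eqref{eqn:t} vanishes except for the words $1122$, $2112$ and $2211$. For these it equals $x^lx'^{\,l+1}/(1-x'/x)$ multiplied, respectively, by
$$
\frac1{1-\zeta},\qquad-1,\qquad-\frac\zeta{1-\zeta}.
$$
The three factors add up to zero, so the diagrams with $r=0$ cancel.

Let $r=1$, and let $1/s$ be the variable of the inner arc. If this arc starts at the first one, then $(x,x')=(1/(qs),q)$. If it starts at the second, then $(x,x')=(1,1/s)$ and there is a factor $\rho(qs)$. These two cases add up to $q^{1-g}s^{-l}B_g(s)$. If it ends at the second two, then $\zeta=q^2s$ and the word is $1122$ or $2112$. If it ends at the first, then $\zeta=1/s$, the word is $1122$, and there is a factor $\rho(qs)$. These add up to $q^{1-g}sB_{g+1}(s)$. Multiplying by $(q-1)J^3q^{2g-2}Z(s)$ gives the first line.

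Let $r=2$. The word is $1122$ and the constant in $K_D$ is $J^2q^{g-1}$. There are two diagrams. With $z_1,z_2$ in the order of right ends, they contribute the constant term of
$$
Z(1/z_1)Z(1/z_2)\left[\frac{z_1^l(qz_2)^{l+1}}{(1-qz_2/z_1)(1-qz_1/z_2)}+\frac{z_2^l(qz_1)^{l+1}\rho(z_2/z_1)}{(1-qz_1/z_2)^2}\right].
$$
By homogeneity, only the terms $S_{d-i}S_iz_1^{i-d}z_2^{-i}$ of the first two factors matter. Against such a term, the first fraction gives $q^{l+1+|i-l-1|}/(1-q^2)$. With $z_2=qsz_1$, the second gives $q^{1-g+d-i}$ times the mean value of $s^{l+2-i}B(s)/(1-s)^2$ on the circle $|s|=\lambda/|q|$. The only poles inside are $s=0$ and $s=1$. As $B(1)=0$, the latter contributes $B'(1)=P(q)/(P(1)(q^2-1))$. This gives the second line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impure}]
Take $l=2$ and $v=0$ in Proposition \ref{prop:22}. Then $q=0$ and $B(s)=(1-s)(1+us)^{-g}$, and only $i=5$ survives in the sum. With $S=\sum_{j\leq5}\binom gju^j$, we obtain
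$$
e(\cN_\s)(u,0)=(1+u)^gS+(1-gu)(1+u)^{2g}\big((1+u)^g-S\big).
$$
For $g\geq6$ the leading term is $-g\,u^{3g+1}$. If each $H^j(\cN_\s)$ were pure of weight $j$, all coefficients would be non-negative.

Let $b_{j,i}$ be the dimension of the weight $i$ part of $H^j(\cN_\s)$, which vanishes for $i>j$ by projectivity. Suppose that $e(\cN_\s)(t,t)=\sum(-1)^{i+j}b_{j,i}t^i$ were equal to $\sum b_{j,i}t^j$. Comparing values at $t=1$ would show that all the signs are positive. Comparing derivatives at $t=1$ would then give purity, a contradiction.
\end{proof}

\section{Chains of four bundles}\label{sec:chains}

Consider chains $L\to E\to E'\to M$ of ranks $(1,2,2,1)$ and degrees $(0,1,3,2)$. As for triples, stability is defined by the function $\theta=\sum_i(\deg_i-\tau_i\rk_i)$ on subchains, and there is a projective moduli space $\cC$ of polystable chains \cite{Sch}. We take $(\tau_i)=(-\epsilon,\frac12,\frac32,2+\epsilon)$ with $0<\epsilon<\frac14$.

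If $E$ or $E'$ is unstable, a destabilizing line subbundle together with the later bundles has $\theta\geq\frac12-\epsilon$. If one of the maps vanishes, the bundles before it form a subchain with $\theta=\epsilon$. In all other cases every proper subchain has $\theta<0$. So $\cC$ consists of stable chains, namely those with $E$ and $E'$ stable and all three maps non-zero.

\begin{proof}[Proof of Theorem \ref{thm:chains}]
We count over $\FF_q$, and call a count \emph{universal} if it is the value of an element of $\Lambda$ independent of the curve. For example, the sums of $|H^0|$ and of $|H^1|$ over the line bundles of a given degree are universal.

For a chain in $\cC$ we have non-split extensions
$$
0\to L\to E\to Q\to0,\qquad0\to N\to E'\to M\to0,
$$
with $Q$ and $N$ line bundles of degree $1$. Conversely, any such non-split extension is stable. Let $\xi$ and $\xi'$ be the extension classes, which lie in spaces of dimension $g$. Then
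$$
|\cC(\FF_q)|=\frac1{(q-1)^3}\sum_{L,Q,N,M}\ \sum_{\xi\neq0,\ \xi'\neq0}\big(|\Hom(E,E')|-1\big).
$$
The term $-1$ gives a universal count. By inclusion and exclusion, the rest is an alternating combination of four sums, in which each of $\xi,\xi'$ is either arbitrary or zero.

If both are arbitrary, the sum of $|\Hom(E,E')|$ is $(q-1)^4\int L^1_1*L^1_2*L^2_0*L^2_1$. This is universal by Proposition \ref{prop:flags}.

Let $\xi=0$ and let $\xi'$ be arbitrary. Fix $f\colon E=L\oplus Q\to M$. The cokernel of $f^*\colon\Ext^1(M,N)\to\Ext^1(E,N)$ is $\Ext^1(\ker f,N)$. So the number of pairs formed by a class $\xi'$ and a lift of $f$ to $E'$ is $q^{g+\chi(E,N)}|\Ext^1(\ker f,N)|$. For $f=0$, the sum of this over the line bundles is universal. For $f\neq0$, the kernel is a line bundle, and the sum over $N$ is a universal function of the degree of the zero divisor of $f$. The number of $(L,Q,M,f)$ with a given such degree is also universal. Indeed, the two components of $f$, when non-zero, have as divisors an arbitrary $\Delta\in\Sym^2X$ and an arbitrary $p\in X$, and there are $|X(\FF_q)|^2$ pairs with $p\leq\Delta$. The case of $\xi$ arbitrary and $\xi'=0$ is dual to this one.

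If both vanish, $|\Hom(E,E')|$ is the product of $1+(q-1)|\PP\Hom(A,A')|$ over $A\in\{L,Q\}$ and $A'\in\{N,M\}$. These four pairs are the edges of a square. Expand the product. A term which omits an edge is indexed by a forest, so its sum over the line bundles factorizes and is universal. The last term sums to $(q-1)^4P(1)\,|Y(\FF_q)|$, where
$$
Y=\{(p,p',\Delta)\in X\times X\times\Sym^2X:\ \Delta\sim p+p'\}.
$$

Thus $[\cC]-(\LL-1)[\Jac X][Y]$ has a universal count. By Lemma \ref{lem:katz}, over $\CC$ the polynomial $e(\cC)-(q-1)P(1)e(Y)$ depends only on $g$. If $X$ is not hyperelliptic, then $e(Y)=e(X)^2$. If it is, the fibres of $Y\to X\times X$ over the graph of the involution are projective lines, and $e(Y)=e(X)^2+q\,e(X)$. So the two values of $e(\cC)$ differ by $q(q-1)P(1)e(X)\neq0$.
\end{proof}

We do not know whether the same phenomenon occurs for chains of three bundles.

\begin{thebibliography}{MOV2}

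\bibitem[BGP]{BGP} \textsc{Bradlow, S. B.; Garc\'{\i}a-Prada, O.}: Stable triples, equivariant bundles and dimensional reduction. \textsl{Math. Ann.} \textbf{304} (1996) 225--252.

\bibitem[BGPG]{BGPG} \textsc{Bradlow, S. B.; Garc\'{\i}a-Prada, O.; Gothen, P. B.}: Moduli spaces of holomorphic triples over compact Riemann surfaces. \textsl{Math. Ann.} \textbf{328} (2004) 299--351.

\bibitem[Ch]{Ch} \textsc{Cheah, J.}: On the cohomology of Hilbert schemes of points. \textsl{J. Algebraic Geom.} \textbf{5} (1996) 479--511.

\bibitem[GH]{GH} \textsc{Garc\'{\i}a-Prada, O.; Heinloth, J.}: The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$). \textsl{Duke Math. J.} \textbf{162} (2013) 2731--2749.

\bibitem[GHS]{GHS} \textsc{Garc\'{\i}a-Prada, O.; Heinloth, J.; Schmitt, A.}: On the motives of moduli of chains and Higgs bundles. \textsl{J. Eur. Math. Soc.} \textbf{16} (2014) 2617--2668.

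\bibitem[GK]{GK} \textsc{Gothen, P. B.; King, A. D.}: Homological algebra of twisted quiver bundles. \textsl{J. London Math. Soc.} \textbf{71} (2005) 85--99.

\bibitem[Ha]{Ha} \textsc{Harder, G.}: Chevalley groups over function fields and automorphic forms. \textsl{Ann. of Math.} \textbf{100} (1974) 249--306.

\bibitem[Ka]{Ka} \textsc{Kapranov, M.}: Heisenberg doubles and derived categories. \textsl{J. Algebra} \textbf{202} (1998) 712--744.

\bibitem[Kz]{Kz} \textsc{Katz, N. M.}: $E$-polynomials, zeta-equivalence, and polynomial-count varieties. Appendix to \textsc{Hausel, T.; Rodriguez-Villegas, F.}: Mixed Hodge polynomials of character varieties. \textsl{Invent. Math.} \textbf{174} (2008) 555--624.

\bibitem[Mac]{Mac} \textsc{Macdonald, I. G.}: \textsl{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[MR1]{MR1} \textsc{Mozgovoy, S.; Reineke, M.}: On the number of stable quiver representations over finite fields. \textsl{J. Pure Appl. Algebra} \textbf{213} (2009) 430--439.

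\bibitem[MR2]{MR2} \textsc{Mozgovoy, S.; Reineke, M.}: Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing. \textsl{J. \'Ec. polytech. Math.} \textbf{1} (2014) 117--146.

\bibitem[MS]{MS} \textsc{Mozgovoy, S.; Schiffmann, O.}: Counting Higgs bundles and type $A$ quiver bundles. \textsl{Compositio Math.} \textbf{156} (2020) 744--769.

\bibitem[Mu]{Mu} \textsc{Mu\~noz, V.}: Hodge polynomials of the moduli spaces of rank $3$ pairs. \textsl{Geom. Dedicata} \textbf{136} (2008) 17--46. {\tt arXiv:0706.0593}.

\bibitem[MOV1]{MOV1} \textsc{Mu\~noz, V.; Ortega, D.; V\'azquez-Gallo, M-J.}: Hodge polynomials of the moduli spaces of pairs. \textsl{Internat. J. Math.} \textbf{18} (2007) 695--721.

\bibitem[MOV2]{MOV2} \textsc{Mu\~noz, V.; Ortega, D.; V\'azquez-Gallo, M-J.}: Hodge polynomials of the moduli spaces of triples of rank $(2,2)$. \textsl{Q. J. Math.} \textbf{60} (2009) 235--272.

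\bibitem[Ne]{Ne} \textsc{Negu\c{t}, A.}: The shuffle algebra revisited. \textsl{Int. Math. Res. Not.} (2014) 6242--6275.

\bibitem[Re1]{Re1} \textsc{Reineke, M.}: The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. \textsl{Invent. Math.} \textbf{152} (2003) 349--368.

\bibitem[Re2]{Re2} \textsc{Reineke, M.}: Counting rational points of quiver moduli. \textsl{Int. Math. Res. Not.} (2006), Art. ID 70456.

\bibitem[S1]{S1} \textsc{Schiffmann, O.}: Spherical Hall algebras of curves and Harder--Narasimhan stratas. {\tt arXiv:1002.0987}.

\bibitem[S2]{S2} \textsc{Schiffmann, O.}: Indecomposable vector bundles and stable Higgs bundles over smooth projective curves. \textsl{Ann. of Math.} \textbf{183} (2016) 297--362.

\bibitem[SV]{SV} \textsc{Schiffmann, O.; Vasserot, E.}: Hall algebras of curves, commuting varieties and Langlands duality. \textsl{Math. Ann.} \textbf{353} (2012) 1399--1451.

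\bibitem[Sch]{Sch} \textsc{Schmitt, A.}: Moduli problems of sheaves associated with oriented trees. \textsl{Algebr. Represent. Theory} \textbf{6} (2003) 1--32.

\bibitem[Th]{Th} \textsc{Thaddeus, M.}: Stable pairs, linear systems and the Verlinde formula. \textsl{Invent. Math.} \textbf{117} (1994) 317--353.

\end{thebibliography}
\end{document}
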